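\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\KL}{KL}
\newcommand{\mb}{\mathbb}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathcal R}

\title{Supervised Clustering in the Anisotropic Mixture Model:\\
A short proof of the Risk Bound for Ridge and Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Minsker, Ndaoud and Shen, which bounds the risk of ridge and interpolating classifiers in an anisotropic sub-Gaussian mixture with up to $n/2$ outlying eigenvalues. The classifier is written as the residual of a least squares problem. One deterministic inequality for this residual, read off the normal equations, controls both the signal and the noise. The spectrum is cut at the index $3n/4$, where operator norm bounds suffice, so no matrix inversion formula or leave-one-out trace estimate is needed. The argument covers arbitrary fixed labels and removes two factors of the number of outlying eigenvalues from the original bound.
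\end{abstract}

\section{Introduction}

A linear classifier that fits its training labels exactly can predict well in high dimensions, because the many weak directions of the noise act together as a ridge penalty. Minsker, Ndaoud and Shen \cite{MNS} quantified this for two-component mixtures. Their main result, Theorem 3.1, bounds the risk at every level of regularization, including zero, and allows a constant fraction of $n$ eigenvalues of the covariance to be arbitrarily large. In this paper we prove that theorem by a more direct route.

\subsection{Statement of the problem}

The training sample consists of pairs $(Y_i,\eta_i)$ with
\[
Y_i=\theta\eta_i+W_i,\qquad W_i=V\Lambda^{1/2}w_i,\qquad i=1,\dots,n .
\]
Here $\theta\in\mb R^p$, and $\Sigma=V\Lambda V^\top$ is the spectral decomposition of the positive definite covariance of the noise. Call a random variable $\zeta$ \emph{normalized} if $\E\zeta^2=1$ and $\E e^{s\zeta}\le e^{s^2/2}$ for all real $s$. The vectors $w_i$ are i.i.d.\ with independent normalized coordinates. (Unit variance says that $\Sigma$ is the covariance; in \cite{MNS} it is used in Lemma 5.) The labels $\eta_i\in\{-1,1\}$ are fixed and arbitrary. Random labels independent of the noise are covered by conditioning.

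For $\lambda\ge0$, let $\hat\theta_\lambda$ be the solution of smallest Euclidean norm of
\begin{equation}\label{eq:ridge}
\min_{v\in\mb R^p}\ \frac1n\sum_{i=1}^n(\eta_i-\langle Y_i,v\rangle)^2+\lambda\|v\|^2,
\end{equation}
and let $\hat\eta_\lambda(y)=\sign\langle\hat\theta_\lambda,y\rangle$. The value $\lambda=0$ gives minimum norm interpolation. The risk $\R(\hat\eta)$ of a classifier is the probability, given the training sample, that it mislabels an independent observation $(Y_{n+1},\eta_{n+1})$ whose label is uniform on $\{-1,1\}$. Our aim is to bound $\R(\hat\eta_\lambda)$.

\subsection{Notation and Definitions}

We write $\|A\|_\infty$ and $\|A\|_F$ for the spectral and Frobenius norms, and $r(A)=\Tr(A)/\|A\|_\infty$. The eigenvalues of $\Sigma$ are $\lambda_1\ge\dots\ge\lambda_p$. Coordinates are always taken in the corresponding eigenbasis $v_1,\dots,v_p$, and $\pi_j$ projects onto the first $j$ of them. The letters $c,C$ denote positive absolute constants that may change between lines, and $a\lesssim b$ means $a\le Cb$. We use without comment that $\sum a_i\zeta_i$ is normalized if the $\zeta_i$ are independent and normalized and $\sum a_i^2=1$.

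\subsection{Related work}

Wang and Thrampoulidis \cite{WT} and Cao, Gu and Belkin \cite{CGB} treat covariances of large effective rank, which have no outlying eigenvalues. Hashimoto, Volgushev and Zwiernik \cite{HVZ} extend that line of work to heavier tails. Outlying eigenvalues are allowed in \cite{MNS}; all our references to that paper concern its arXiv version. The proof there expands $\hat\theta_\lambda$ by a rank-two Woodbury identity (Lemmas 1--3). It then estimates the resulting terms (Lemmas 5--9), using eigenvalue bounds from \cite{BLLT}, a leave-one-out trace computation and concentration over the labels. Tsigler, Chamon, Frei and Bartlett \cite{TCFB} give a longer and finer analysis, including label noise, for Rademacher labels and a number of outlying eigenvalues that is small compared with $n$.

Several of our ingredients come from earlier work. The view of the small eigenvalues as a ridge penalty is from \cite{BLLT,TB}, and Lecu\'e and Shang \cite{LS} developed it variationally for regression. A cut of the spectrum at an index proportional to $n$ appears in \cite{CL}. Lemma~\ref{lem:direction} is a form of the classical link between least squares and Fisher's discriminant \cite[Chapter 4]{HTF}; for $\lambda=0$ it is the affine span description in \cite[Section 2]{TCFB}. The norm $\|\cdot\|_*$ below is the one that governs the bias in \cite{TB}, and its relevance to classification was shown in \cite{TCFB}. Projecting a block of columns away from the others, as in Lemma~\ref{lem:event}, is an idea from \cite{RV09}.

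\subsection{Contribution}

\begin{itemize}
\item We prove \cite[Theorem 3.1]{MNS} in full. One deterministic inequality (Lemma~\ref{lem:residual}), applied to the signal and to the mean of the noise, replaces the Woodbury expansion and the estimates of its terms.
\item We obtain the sharp dependence on the confidence level from operator norm bounds, by cutting the spectrum at $3n/4$. The four random estimates that we need are instances of one standard inequality (Lemma~\ref{lem:net}). No result from the literature on benign overfitting is used.
\item As a complement, independent of the main proof, we give a short derivation of the minimax rate found in \cite[Section 2]{MNS}.
\end{itemize}
We do not revisit the results of \cite{MNS} on support vectors and on corrupted samples.

\section{Minimax clustering: the benchmark}

We first record the rate against which the main bound should be read. It is due to \cite[Theorems 2.1 and 2.2]{MNS}, and to \cite{Nd} for isotropic noise. Let $\hat\eta_{\rm ave}(y)=\sign\langle\sum_i\eta_iY_i,y\rangle$, and for $\Delta>0$ put
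\[
\Theta_\Delta=\{\theta:\|\theta\|^2\ge\Delta^2\lambda_1\},\qquad
\psi_\Delta=\frac{\Delta^4}{\Delta^2+r(\Sigma^2)/n}.
\]

\begin{theorem}\label{thm:minimax}
For Gaussian noise with any covariance $\Sigma$,
\[
\tfrac14e^{-4\psi_\Delta}\le\inf_{\hat\eta}\sup_{\theta\in\Theta_\Delta}\E\,\R(\hat\eta)
\le\sup_{\theta\in\Theta_\Delta}\E\,\R(\hat\eta_{\rm ave})\le Ce^{-c\psi_\Delta}.
\]
\end{theorem}

\section{Interpolation and regularization for sub-Gaussian mixtures}

As in \cite{MNS}, fix a sufficiently large absolute constant $C_1$ and define the number of outlying eigenvalues by
\[
k=k^*_\Sigma(\lambda)=\min\Big\{0\le j<p:\ \lambda+\frac1n\sum_{i>j}\lambda_i\ge C_1\lambda_{j+1}\Big\}.
\]
We assume that this set is not empty. Otherwise the convention of \cite{MNS} makes every direction outlying, and the next theorem concerns only the trivial case $\theta=0$. For $k=0$ we read $k\lambda_k^2$ as $0$.

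\begin{theorem}[{\cite[Theorem 3.1]{MNS}}]\label{thm:main}
Let $\lambda\ge0$ and $0<\delta<1$. If $k\le n/2$ and $\|\pi_k\theta\|^2\le\|\theta\|^2/5$, then with probability at least $1-\delta-e^{-cn}$,
\[
\R(\hat\eta_\lambda)\le C\exp\left(-c\,\frac{\|\theta\|^4}
{(1+k)\,\theta^\top\Sigma\theta+\frac{k\lambda_k^2+\sum_{i>k}\lambda_i^2}{n}
+\frac{(k\lambda_k^2+\lambda_{k+1}^2)\log(1/\delta)}{n}}\right).
\]
\end{theorem}

The proof naturally gives a stronger inequality. Define the effective penalty and the truncated spectrum by
\[
\rho=\lambda+\frac1n\sum_{i>k}\lambda_i,\qquad
\ell_i=\begin{cases}\rho,&i\le k,\\ \lambda_i,&i>k.\end{cases}
\]
The condition defining $k$ holds at $j=k$ and, if $k\ge1$, fails at $j=k-1$. Therefore
\begin{equation}\label{eq:k}
C_1\lambda_{k+1}\le\rho,\qquad \ell_i\le C_1\lambda_i\quad\text{for all }i.
\end{equation}
For $x\in\mb R^p$ let $\bar x=x-\pi_kx$, and set
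\begin{gather*}
\|x\|_*^2=\sum_i\frac{\ell_i^2}{\lambda_i}x_i^2
=\rho^2\|\Sigma^{-1/2}\pi_kx\|^2+\|\Sigma^{1/2}\bar x\|^2,\\
\nu^2=\frac1n\Big(\sum_i\ell_i^2+\ell_1^2\min\{\log(1/\delta),n\}\Big).
\end{gather*}
We allow $\delta=0$, in which case the minimum equals $n$.

\begin{theorem}\label{thm:sharp}
Let $\lambda\ge0$, $0\le\delta<1$ and $\theta\in\mb R^p$. If $k\le n/2$, then with probability at least $1-\delta-e^{-cn}$,
\[
\R(\hat\eta_\lambda)\le C\exp\left(-c\,\frac{\|\bar\theta\|^4}{\|\theta\|_*^2+\nu^2}\right).
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once. Its hypothesis gives $\|\bar\theta\|^2\ge\frac45\|\theta\|^2$, and \eqref{eq:k} gives
\[
\|\theta\|_*^2\le C_1^2\,\theta^\top\Sigma\theta,\qquad
\sum_i\ell_i^2\le C_1^2k\lambda_k^2+\sum_{i>k}\lambda_i^2,\qquad
\ell_1\le C_1\lambda_{\max(k,1)} .
\]
In particular, the factor $1+k$ in Theorem~\ref{thm:main} can be dropped, and so can the factor $k$ in front of $\log(1/\delta)$. We also recover the bound in expectation of \cite[Proposition 3.1]{MNS}.

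\begin{prop}\label{prop:mean}
If $\lambda\ge0$ and $k\le n/2$, then $\E\,\R(\hat\eta_\lambda)\le Ce^{-c\psi_\Delta}+e^{-cn}$ for every $\theta\in\Theta_\Delta$ with $\|\pi_k\theta\|^2\le\|\theta\|^2/5$.
\end{prop}

Let us explain where the spectrum is cut. The normalized Gram matrix of the coordinates beyond $k$ differs from a multiple of the identity by about $s+\lambda_{k+1}$ in operator norm, where $s^2=\frac1n\sum_{i>k}\lambda_i^2$. The second term is too large, since the theorem allows only $\lambda_{k+1}\sqrt{\log(1/\delta)/n}$ in its place. A further $n/4$ steps down the spectrum, every eigenvalue is at most $2s$, and that term is absorbed by the first. The coordinates before this cut number at most $3n/4$, so their sample covariance is still comparable to the true one.

\appendix

\section{Proof of the minimax benchmark}

This appendix proves Theorem~\ref{thm:minimax} and is not used later.

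\emph{Lower bound.} Draw $\theta_j=\pm\alpha_j\sqrt{\lambda_j}$ with independent uniform signs. Let $Q_\pm$ be the resulting law of $(\eta_1Y_1,\dots,\eta_nY_n,Y_{n+1})$ given $\eta_{n+1}=\pm1$. By the Bretagnolle--Huber inequality \cite[Theorem 2.2]{Ts}, every test between $Q_+$ and $Q_-$ has average error at least $\frac14e^{-\KL(Q_+,Q_-)}$.

Both laws are products over the coordinates. Fix $j$, write $\alpha=\alpha_j$, and let $y_1,\dots,y_{n+1}$ be the $j$th coordinates divided by $\sqrt{\lambda_j}$. Their log-likelihood ratio is $\log\cosh U_+-\log\cosh U_-$, where $U_\pm=\alpha(y_1+\dots+y_n\pm y_{n+1})$. It is even in $y$, so its mean under $Q_+$ can be computed given that the sign of $\theta_j$ is $+$. Then $U_\pm\sim\mathcal N((n\pm1)\alpha^2,(n+1)\alpha^2)$, and the mean is
\[
g((n+1)\alpha^2)-g((n-1)\alpha^2),\qquad
g(x)=\E\log\cosh\big(x+\mathcal N(0,(n+1)\alpha^2)\big).
\]
Since $g'(0)=0$, $g'\le1$ and $g''\le1$, we have $g'(x)\le\min(1,x)$ for $x\ge0$. Hence
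\[
\KL(Q_+,Q_-)\le2\sum_j\min(\alpha_j^2,n\alpha_j^4).
\]
The choices $(\alpha_j)=(\Delta,0,\dots,0)$ and $\alpha_j^2=\Delta^2\lambda_1\lambda_j/\Tr(\Sigma^2)$ both give $\|\theta\|^2=\Delta^2\lambda_1$. The better one has divergence at most $2\min\{\Delta^2,n\Delta^4/r(\Sigma^2)\}\le4\psi_\Delta$.

\emph{Upper bound.} Put $\xi=\frac1n\sum_{i\le n}\eta_iW_i$ and $W'=\eta_{n+1}W_{n+1}$. An error requires $\langle\theta+\xi,\theta+W'\rangle\le0$, so one of $\langle\theta,\xi+W'\rangle$ and $\langle\xi,W'\rangle$ is at most $-\|\theta\|^2/2$. The first event has probability at most $e^{-\Delta^2/16}$ by Chernoff's bound. The second variable is $n^{-1/2}\sum_j\lambda_j\zeta_j\zeta_j'$ with independent normalized factors. By the Hanson--Wright inequality \eqref{eq:HW}, its event has probability at most $2\exp(-c\min\{n\Delta^4/r(\Sigma^2),\sqrt n\Delta^2\})$. Both bounds are at most $2e^{-c\psi_\Delta}$. \qed

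\section{Proofs for interpolation and regularization}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Define
\[
X=n^{-1/2}(\eta_1W_1,\dots,\eta_nW_n)\in\mb R^{p\times n},\qquad
e=n^{-1/2}(1,\dots,1)^\top,\qquad P=I_n-ee^\top,\qquad \xi=Xe.
\]
Cut the spectrum at $m=\min\{p,\lfloor3n/4\rfloor\}$, so that $k\le m<n$, and write
\[
H=\pi_mX,\qquad T=X-H,\qquad G=T^\top T+\lambda I_n .
\]
By Lemma~\ref{lem:event}, with probability at least $1-\delta-e^{-cn}$,
\begin{align}
\|G-\rho I_n\|_\infty&\le\min\{K\nu,\rho/2\},\tag{E1}\label{E1}\\
\|X^\top x\|&\le K\|\Sigma^{1/2}x\|&&\text{for all }x\in\spn(v_1,\dots,v_m,\theta),\tag{E2}\label{E2}\\
\|\Sigma^{1/2}x\|&\le K\|PX^\top x\|&&\text{for all }x\in\spn(v_1,\dots,v_m),\tag{E3}\label{E3}\\
\|\xi\|_*&\le K\nu.\tag{E4}\label{E4}
\end{align}
Here $K\ge1$ is an absolute constant, and our only requirement on $C_1$ is $C_1\ge4K^2$. We work on this event. Note that $\nu\le2\rho$, because $\ell_1\le\rho$, $k\le n/2$ and $\frac1n\sum_{i>k}\lambda_i^2\le\lambda_{k+1}\rho$.

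For $x\in\mb R^p$ let
\[
b_x=\operatorname*{arg\,min}_{b\perp e}\ \big\{\|x+Xb\|^2+\lambda\|b\|^2\big\},\qquad Mx=x+Xb_x .
\]
Since $X^\top X+\lambda I_n\succeq G\succeq\frac\rho2I_n$, the minimizer is unique and linear in $x$, even when $\lambda=0$. It satisfies the normal equation
\begin{equation}\label{eq:normal}
PX^\top Mx+\lambda b_x=0 .
\end{equation}
By Lemma~\ref{lem:direction}, the vector $u=M\theta+M\xi$, if nonzero, is a positive multiple of $\hat\theta_\lambda$. Chernoff's bound for the new observation therefore gives
\begin{equation}\label{eq:chernoff}
\R(\hat\eta_\lambda)\le\exp\left(-\frac{\langle\theta,u\rangle^2}{2\|\Sigma^{1/2}u\|^2}\right)
\qquad\text{whenever }\langle\theta,u\rangle>0 .
\end{equation}

\begin{itemize}
\item \emph{The denominator.} Lemma~\ref{lem:residual} states that, for every $x$,
\[
\rho\|b_x\|+\|\Sigma^{1/2}Mx\|\lesssim\|x\|_*+\|PT^\top x\| .
\]
For $x=\theta$, \eqref{E2} gives $\|T^\top\theta\|=\|X^\top(\theta-\pi_m\theta)\|\le K\|\theta\|_*$. For $x=\xi$, we have $PT^\top\xi=P(G-\rho I_n)e$ because $Pe=0$, so \eqref{E1} and \eqref{E4} apply. Thus
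\begin{equation}\label{eq:den}
\|\Sigma^{1/2}M\theta\|\lesssim\|\theta\|_*,\qquad
\|\Sigma^{1/2}M\xi\|\lesssim\nu,\qquad \|b_\xi\|\lesssim\nu/\rho\le2 .
\end{equation}

\item \emph{The numerator.} Write $b=b_\theta$. Pairing \eqref{eq:normal} with $b$ gives $\langle\theta,M\theta\rangle=\|\theta+Xb\|^2+\lambda\|b\|^2$. Discard the first $k$ coordinates and expand the square:
\[
\langle\theta,M\theta\rangle\ge\|\bar\theta\|^2+2\langle X^\top\bar\theta,b\rangle+b^\top Gb
\ge\|\bar\theta\|^2-\frac2\rho\|X^\top\bar\theta\|^2\ge\frac12\|\bar\theta\|^2 .
\]
The last step uses $\|X^\top\bar\theta\|^2\le K^2\lambda_{k+1}\|\bar\theta\|^2\le\frac\rho4\|\bar\theta\|^2$, from \eqref{E2} and \eqref{eq:k}. Next, $M\xi=X(e+b_\xi)$, so \eqref{E2}, \eqref{eq:den} and $\nu\le2\rho$ give
\[
|\langle\theta,M\xi\rangle|\le\|\Sigma^{-1/2}\pi_k\theta\|\,\|\Sigma^{1/2}M\xi\|
+\|X^\top\bar\theta\|\,(1+\|b_\xi\|)\le C_2\|\theta\|_*
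\]
for an absolute constant $C_2$.
\end{itemize}

If $\|\bar\theta\|^2>4C_2\|\theta\|_*$, then $\langle\theta,u\rangle\ge\|\bar\theta\|^2/4>0$, and the theorem follows from \eqref{eq:chernoff} and \eqref{eq:den}. Otherwise the ratio in its exponent is at most $16C_2^2$, and the bound exceeds $1$ for a suitable $C$. \qed

\subsection{Proof of Proposition~\ref{prop:mean}}

We may assume $\Delta\ge1$, since $\psi_\Delta\le\Delta^2$. Apply Theorem~\ref{thm:sharp} with $\delta=0$. By \eqref{eq:k} and $\lambda_1\le\|\theta\|^2$,
\[
\|\theta\|_*^2+\nu^2\lesssim\lambda_1\|\theta\|^2+\Tr(\Sigma^2)/n\le\|\theta\|^4/\psi_\Delta .
\]
Hence the risk is at most $Ce^{-c\psi_\Delta}$ outside an event of probability at most $e^{-cn}$. \qed

\section{Auxiliary results (Algebra)}

We keep the notation of Appendix~\ref{app:main} and assume \eqref{E1}--\eqref{E3}.

\begin{lem}\label{lem:direction}
If $u=M(\theta+\xi)$ is nonzero, then it is a positive multiple of $\hat\theta_\lambda$.
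\end{lem}

\begin{proof}
With $Z=\theta e^\top+X$, the objective in \eqref{eq:ridge} is $\|e-Z^\top v\|^2+\lambda\|v\|^2$. So $\hat\theta_\lambda$ is the unique solution of $(ZZ^\top+\lambda I_p)v=Ze$ in the range of $Z$. Put $a=e+b_{\theta+\xi}$, so that $u=Za$. Since $PZ^\top=PX^\top$, equation \eqref{eq:normal} says that $Z^\top u+\lambda a=\kappa e$ for some scalar $\kappa$. Pairing with $a$ gives $\kappa=\|u\|^2+\lambda\|a\|^2>0$. Multiplying by $Z$ gives $(ZZ^\top+\lambda I_p)u=\kappa Ze$, so $u=\kappa\hat\theta_\lambda$.
\end{proof}

\begin{lem}\label{lem:residual}
For every $x\in\mb R^p$,
\[
\rho\|b_x\|+\|\Sigma^{1/2}Mx\|\lesssim D:=\|x\|_*+\|PT^\top x\| .
\]
\end{lem}

\begin{proof}
Write $b=b_x$. Since $H^\top T=0$, equation \eqref{eq:normal} reads
\begin{equation}\label{eq:split}
PH^\top(x+Hb)=-PT^\top x-PGb .
\end{equation}

We first cancel the outlying part of $x$. By \eqref{E3}, the matrix formed by the first $m$ rows of $\Sigma^{-1/2}XP$ has a right inverse of norm at most $K$. Hence there is $h\perp e$ with
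\[
Hh=\pi_kx,\qquad \rho\|h\|\le K\rho\|\Sigma^{-1/2}\pi_kx\|\le KD .
\]
In terms of $d=b+h$, equation \eqref{eq:split} becomes
\[
P(H^\top H+G)d=PGh-PH^\top\bar x-PT^\top x .
\]
The right side has norm $\lesssim D$, because $\|G\|_\infty\le2\rho$ and $\|H^\top\bar x\|\le K\|\Sigma^{1/2}\bar x\|$ by \eqref{E2}. The inner product of the left side with $d\perp e$ is at least $\frac\rho2\|d\|^2$. Thus $\rho\|d\|\lesssim D$, and so $\rho\|b\|\lesssim D$.

The left side of \eqref{eq:split} equals $PX^\top\pi_mMx$, and its right side is now known to have norm $\lesssim D$. By \eqref{E3}, $\|\Sigma^{1/2}\pi_mMx\|\lesssim D$. The remaining part of $Mx$ is $(x-\pi_mx)+Tb$, and
\[
\|\Sigma^{1/2}(x-\pi_mx)\|\le\|x\|_*,\qquad
\|\Sigma^{1/2}Tb\|^2\le\lambda_{k+1}\,b^\top Gb\le2\rho^2\|b\|^2\lesssim D^2 .\qedhere
\]
\end{proof}

\section{Auxiliary results (Probability)}

We use the Hanson--Wright inequality \cite[Theorem 1.1]{RV13} in the following form. If $\zeta$ has independent normalized coordinates and $B$ is a fixed square matrix, then for all $t\ge0$,
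\begin{equation}\label{eq:HW}
\mb P\Big(|\zeta^\top B\zeta-\Tr B|>C\big(\|B\|_F\sqrt t+\|B\|_\infty t\big)\Big)\le2e^{-t}.
\end{equation}

\begin{lem}\label{lem:net}
Let $\Gamma\in\mb R^{N\times d}$ have independent normalized entries, let $B\in\mb R^{N\times N}$ be fixed and symmetric, and let $t\ge0$. With probability at least $1-e^{-t}$,
\[
\|\Gamma^\top B\Gamma-\Tr(B)I_d\|_\infty\lesssim\|B\|_F\sqrt{d+t}+\|B\|_\infty(d+t).
\]
\end{lem}

\begin{proof}
The unit sphere of $\mb R^d$ has a $1/4$-net of at most $9^d$ points, and every symmetric $A$ satisfies $\|A\|_\infty\le2\max_y|y^\top Ay|$ over such a net \cite[Sections 4.2 and 4.4]{Ve}. Apply \eqref{eq:HW} at level $3d+t$ to $\zeta=\Gamma y$ for each $y$ in the net, and note that $2\cdot9^de^{-3d}\le1$.
\end{proof}

\begin{lem}\label{lem:event}
There are absolute constants $K\ge1$ and $c>0$ such that, if $C_1\ge4K^2$ and $k\le n/2$, then \eqref{E1}--\eqref{E4} hold with probability at least $1-\delta-e^{-cn}$.
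\end{lem}

\begin{proof}
Let $z_1,\dots,z_p\in\mb R^n$ be the rows of $\sqrt n\,\Sigma^{-1/2}X$. Their entries are independent and normalized, whatever the labels are. We apply Lemma~\ref{lem:net} four times.

\emph{Proof of \eqref{E1}.} Let $s^2=\frac1n\sum_{i>k}\lambda_i^2$. Then $s\le\nu$ and $s^2\le\lambda_{k+1}\rho\le\rho^2/C_1$, so it suffices to show $\|G-\rho I_n\|_\infty\le Ks$. If $m<p$, then $m+1-k\ge n/4$, and therefore $\lambda_{m+1}\le2s$. Take $\Gamma$ with rows $z_i$, $i>m$, together with $B=\diag(\lambda_i/n)_{i>m}$ and $t=n$. This gives
\[
\Big\|T^\top T-\frac1n\sum_{i>m}\lambda_i\,I_n\Big\|_\infty\lesssim s,
\]
which is trivially true if $m=p$. The remaining part of $\rho-\lambda$ is $\frac1n\sum_{k<i\le m}\lambda_i$, and it is at most $s$ by the Cauchy--Schwarz inequality.

\emph{Proof of \eqref{E2}.} Let $z_0=\sum_{i>m}\sqrt{\lambda_i}\,\theta_iz_i\big/(\sum_{i>m}\lambda_i\theta_i^2)^{1/2}$, omitted if the denominator vanishes. Take $\Gamma$ with columns $z_0,\dots,z_m$, together with $B=I_n$ and $t=n$. Then $\|\Gamma\|_\infty\lesssim\sqrt n$. For $x$ in the stated span, $\sqrt nX^\top x=\Gamma y$ with $\|y\|=\|\Sigma^{1/2}x\|$.

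\emph{Proof of \eqref{E3}.} Let $L$ be a large absolute integer and suppose that $n\ge L$. Split $\{1,\dots,m\}$ into at most $L$ nonempty blocks of size at most $2n/L$. For a block $J$, let $\Gamma_J$ have columns $z_i$, $i\in J$. Let $Q_J$ project onto the orthogonal complement of $e$ and the $z_i$ with $1\le i\le m$, $i\notin J$. This projector is independent of $\Gamma_J$ and has rank at least $n-m\ge n/4$. Conditionally on $Q_J$, take $B=Q_J$ and $t=n/L$. For $L$ large enough,
\[
\Gamma_J^\top Q_J\Gamma_J\succeq\Big(\frac n4-\frac{Cn}{\sqrt L}\Big)I\succeq\frac n8I .
\]
Suppose that this holds for all blocks. Given $y\in\mb R^m$, choose $J$ with $\|y_J\|^2\ge\|y\|^2/L$. Then
\[
\Big\|P\sum_{i=1}^my_iz_i\Big\|^2\ge\|Q_J\Gamma_Jy_J\|^2\ge\frac n{8L}\|y\|^2,
\]
which is \eqref{E3} with $y_i=\sqrt{\lambda_i}\,x_i$.

\emph{Proof of \eqref{E4}.} We have $\|\xi\|_*^2=\frac1n\sum_i\ell_i^2\langle z_i,e\rangle^2$. Take the single column $\Gamma=(\langle z_i,e\rangle)_{i=1}^p$, together with $B=\diag(\ell_i^2/n)$ and $t=\min\{\log(1/\delta),n\}$. Since $\|B\|_F^2\le\|B\|_\infty\Tr B$, we get $\|\xi\|_*^2\lesssim\Tr B+\|B\|_\infty t=\nu^2$.

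The total probability of failure is at most $\delta+3e^{-n}+Le^{-n/L}$. This is at most $\delta+e^{-n/(2L)}$ once $n$ exceeds an absolute constant $n_0\ge L$.

\emph{Bounded $n$.} For $n\le n_0$ it suffices, after decreasing $c$, to obtain \eqref{E1}--\eqref{E4} with probability at least $q=\frac12\,32^{-n_0}$. A normalized variable has fourth moment at most $16$, so by the Paley--Zygmund inequality its modulus exceeds $1/2$ with probability at least $1/32$. Reveal $z_1,\dots,z_m$ in turn and recall that $m<n$. With probability at least $2q$, each $z_j$ is at distance at least $1/2$ from $\spn(e,z_1,\dots,z_{j-1})$. The singular values of $P(z_1,\dots,z_m)$ then have product at least $2^{-m}$. Taking $t=\log(3/q)$ in the arguments above gives \eqref{E1}, \eqref{E2} and \eqref{E4}, with a larger $K$, outside an event of probability $q$. By \eqref{E2} the singular values are bounded above by an absolute constant. Hence they are also bounded below by one, which gives \eqref{E3}.
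\end{proof}

\end{document}
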